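\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{An exponential gap in the affine groups of the Arnoux--Yoccoz surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
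Bowman showed that the affine group of the infinite-genus Arnoux--Yoccoz
surface is $\Z\times\Z/2\Z$, generated by a pseudo-Anosov map and an
involution. We prove a counterpart for the compact Arnoux--Yoccoz surface of
every genus $g\ge4$. The corresponding copy of $\Z\times\Z/2\Z$ is a free
factor of the affine group, and the derivative
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of any affine map
outside it satisfies $\max(|ad|,|bc|)>2^{g-12}$. Hence the Veech groups of the
compact surfaces converge geometrically to that of the infinite one, which
answers a question of Bowman. For $g\ge5$ the orientation-preserving affine
group is free and purely pseudo-Anosov. We do not decide whether the
complementary free factor is trivial.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

\subsection{From five points to a hyperbola}

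Five points determine a conic. So if a linear map carries five points of the
hyperbola $xy=1$ into another hyperbola with horizontal and vertical
asymptotes, it must permute the coordinate axes. It does not matter how close
together the five points are. We will apply this observation to a family of
surfaces whose cone points lie along very small hyperbolas.

For each $g\ge3$, P.~Arnoux and J.-C.~Yoccoz \cite{AY} constructed a
pseudo-Anosov homeomorphism $\psi_g$, which acts affinely on a translation
surface $(X_g,\omega_g)$ of genus $g$. J.~Bowman \cite{B} triangulated these
surfaces, exhibited an orientation-reversing involution $\rho_g$ commuting with
$\psi_g$, and constructed a limit $(X_\infty,\omega_\infty)$ of infinite genus.
His main theorem \cite[Theorem~4.1]{B} (see also \cite[Theorem~3.5.7]{DHV}) is
that
\begin{equation}\label{Eq:bowman}
\Aff(X_\infty,\omega_\infty)=\gen{\psi_\infty,\rho_\infty}\cong\Z\times\Z/2\Z,
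\end{equation}
where the generators have derivatives $\diag(2,1/2)$ and $\diag(1,-1)$. He
asked whether the groups $\Aff(X_g,\omega_g)$ converge geometrically to this one
\cite[Remark~4.12]{B}.

Much less is known about the affine groups in finite genus. P.~Hubert and
E.~Lanneau \cite{HL} proved that they contain no parabolic elements. In genus
$3$ there is a second pseudo-Anosov map, independent of $\psi_3$, found by
Hubert, Lanneau and M.~M\"oller \cite{HLM}, and there are additional symmetries
of finite order \cite{B3}. For $g\ge4$, W.~P.~Hooper and B.~Weiss \cite{HW}
showed that the $\SL_2(\R)$-orbit of $(X_g,\omega_g)$ is dense among the
surfaces of the same area in its component of the stratum. Hooper \cite{H} has
also proved a general, qualitative, convergence theorem for affine maps along
convergent sequences of surfaces.

In this paper we show, for every finite $g\ge4$, that $\gen{\psi_g,\rho_g}$ is a
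free factor of $\Aff(X_g,\omega_g)$, and that an affine map with derivative
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ belongs to
$\gen{\psi_g,\rho_g}$ as soon as
\[
\max(|ad|,|bc|)\le2^{g-12}
\]
(Theorem~\ref{T:main}). At $g=\infty$ this condition is no restriction, and the
statement becomes \eqref{Eq:bowman}. Bowman's question therefore has a positive
answer, with an exponential rate (Corollary~\ref{C:limit}). We fall short of
determining the whole affine group in finite genus; see Remark~\ref{R:open}.

The proof of \eqref{Eq:bowman} uses the way in which saddle connections
accumulate at the singularity of $X_\infty$. On a compact surface nothing
accumulates, and our substitute is a description of the small convex polygons
with vertices at the cone points. We present the surface in a convenient form
in \S\ref{S:polygon}, show in \S\ref{S:small} that such a polygon has all but
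two of its vertices on a hyperbola, and prove the theorem in \S\ref{S:group}.

\subsection{Background on translation surfaces}

Let $(X,\omega)$ be a compact Riemann surface of genus at least $2$ with a
nonzero holomorphic $1$-form. Away from the zeroes, integrating $\omega$ gives
charts to $\R^2$ that differ by translations. The \emph{holonomy} of a path is
the integral of $\omega$ along it, regarded as a vector in $\R^2$. A
\emph{saddle connection} is a straight segment that has zeroes at its ends and
none in its interior.

\begin{definition}
The \emph{affine group} $\Aff(X,\omega)$ consists of the homeomorphisms of $X$,
of either orientation, that permute the zeroes and are affine in these charts.
Their derivatives form the \emph{Veech group} $\Gamma(X,\omega)\subset\GL_2(\R)$.
\end{definition}

Elements of the Veech group have determinant $\pm1$. They act isometrically on
the upper half-plane $\HH$, by $z\mapsto(az+b)/(cz+d)$ if the determinant is $1$
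and by the same formula in $\bar z$ otherwise. The Veech group is discrete, and
the quotient of $\HH$ by it is not compact \cite{V}.

\section{From triangles to teeth}\label{S:polygon}

\subsection{Two polygons}

From now on $4\le g<\infty$. Let $\alpha$ be the positive root of
$x^g+\dots+x-1$, and set
\[
\lambda=\frac1\alpha,\qquad \kappa=\frac{1+\alpha}{1-\alpha},\qquad K=\Q(\alpha).
\]
The number $\lambda$ is a Pisot unit of degree $g$ \cite{AY}. We have
$\alpha^{g+1}=2\alpha-1$ and
\begin{equation}\label{Eq:numbers}
0.5<\alpha<0.52,\qquad \alpha^g<0.074,\qquad 3<\kappa<3.17.
\end{equation}
The derivatives of $\psi_g$ and $\rho_g$ are $\diag(\lambda,\alpha)$ and
$\diag(1,-1)$. We write $\Gamma_g=\Gamma(X_g,\omega_g)$.

Define vectors $e_i^\pm=(\alpha^i,\pm\alpha^{g-i})$ for $0\le i\le g$, and points
\begin{gather*}
P_i=\big((\kappa+1)\alpha^i,\,0\big),\qquad
Q_i=\big(\kappa\alpha^i,\,\alpha^{g-i}\big)\qquad(1\le i\le g),\\
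M=Q_g+e_0^-,\qquad V=M+e_0^+.
\end{gather*}
The identities $(\kappa+1)\alpha=\kappa-1$ and $\kappa-3=(\kappa-1)\alpha^g$ give
\[
P_i-Q_i=e_i^-\quad(1\le i\le g),\qquad
Q_i-P_{i+1}=e_i^+\quad(1\le i<g),\qquad V-P_1=e_g^+.
\]
Let $\Pi$ be the polygon $P_1Q_1P_2Q_2\cdots P_gQ_gMV$
(Figure~\ref{F:polygon}). A prime will always denote the mirror image in a
horizontal line. Oriented from left to right, the sides of $\Pi$ realize each of
the $2g+2$ vectors $e_i^\pm$ once, and so do the sides of $\Pi'$. Glue each side
of $\Pi$ to the side of $\Pi'$ with the same vector. Thus the sides $Q_iP_i$
(for $i<g$), $Q_gP_g$ and $Q_gM$ of either polygon are glued, respectively, to
the sides $P_{i+1}Q_i$, $P_1V$ and $MV$ of the other.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.6,font=\small]
\fill[gray!25] (1.637,0.140)--(1.119,0)--(0.849,0.269)--(0.580,0)--(0.441,0.519)
 --(0.301,0)--(0.229,1)--(0.441,0.519)--(0.849,0.269)--cycle;
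\draw[thick] (2.156,0) node[below]{$P_1$}--(1.637,0.140) node[above right]{$Q_1$}
 --(1.119,0) node[below]{$P_2$}--(0.849,0.269) node[above right=-2pt]{$Q_2$}
 --(0.580,0) node[below]{$P_3$}--(0.441,0.519) node[above right=-2pt]{$Q_3$}
 --(0.301,0) node[below]{$P_4$}--(0.229,1) node[above]{$Q_4$}
 --(1.229,0.928) node[above]{$M$}--(2.229,1) node[above]{$V$}--cycle;
\draw (1.637,0.140)--(0.849,0.269)--(0.441,0.519)--(0.229,1)--cycle;
\node at (0.78,0.52){$C$};
\node at (1.6,0.62){$E$};
\begin{scope}[shift={(2.55,0.342)}]
\filldraw[fill=gray!25] (1.078,0.048)--(0.290,0.177)--(0.078,0.658)
 --(0.151,-0.342)--(0.559,-0.092)--cycle;
\draw[thick] (1.078,0.048) node[right]{$v_1$}--(0.559,-0.092) node[below]{$v_2$}
 --(0.290,0.177) node[above right]{$v_3$}--(0.151,-0.342) node[below]{$v_4$}
 --(0.078,0.658) node[above]{$v_5$};
\end{scope}
\end{tikzpicture}
\caption{The polygon $\Pi$, with its teeth shaded, and the strip $S$, for
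$g=4$.}\label{F:polygon}
\end{figure}

\begin{proposition}\label{P:model}
Up to a diagonal linear map, the surface glued from $\Pi$ and $\Pi'$ is
$(X_g,\omega_g)$.
\end{proposition}

\begin{proof}
In \cite[\S2.3]{B}, the surface $(X_g,\omega_g)$ is assembled from explicit
triangles $T_1,\dots,T_{2g}$ and their mirror images. The map
\[
(x,y)\longmapsto\Big(\kappa-1-2x,\ \frac1\alpha-\frac{1-\alpha}{\alpha^2}\,y\Big)
\]
turns these triangles into
\begin{gather*}
T_1=MVQ_1,\qquad T_i=MQ_{i-1}Q_i\ \ (2\le i\le g),\qquad
T_{g+i}=Q_{i-1}P_iQ_i\ \ (2\le i<g),\\
T_{g+1}=(V,\ Q_1,\ V+e_{g-1}^-),\qquad T_{2g}=(Q_{g-1},\ Q_g,\ Q_g-e_1^+).
\end{gather*}
They are glued along their common edges, as are their mirror images, and the
remaining edges are paired by translations. In particular $T_{g+1}$ is glued to
$T_{2g}'$, forming the quadrilateral with vertices $V$, $V+e_{g-1}^-$, $P_1$,
$Q_1$. Its other diagonal $P_1V$ cuts it into $Q_1P_1V$ and a mirror image of
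$Q_{g-1}P_gQ_g$. After this change of diagonal and the symmetric one, the
triangles tile $\Pi$ and $\Pi'$, with the gluings described above.
\end{proof}

Conjugation by a diagonal matrix fixes diagonal matrices, and it preserves the
products $ad$ and $bc$. We may therefore work with this model throughout. The
involution $\rho_g$ exchanges $\Pi$ and $\Pi'$. The vertices $P_i,M,Q_i',V'$
become one zero $p$, and the others become a second zero $q$. We also write
$e_i^\pm$ for the saddle connections formed by the sides. Each $e_i^+$ runs from
$p$ to $q$, and each $e_i^-$ from $q$ to $p$.

\subsection{Teeth and strips}\label{S:strips}

We cut $\Pi$ into the following parts:
\begin{itemize}
\item the convex polygon $C=Q_1Q_2\cdots Q_g$, which is inscribed in the
hyperbola $xy=\kappa\alpha^g$;
\item the pentagon $E=Q_1P_1VMQ_g$, which is the part of $\Pi$ above the line
$Q_1Q_g$;
\item the \emph{teeth} $\Delta_i=Q_{i-1}P_iQ_i$, for $2\le i\le g$.
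\end{itemize}
The segments $Q_{i-1}Q_i$ and their mirror images will be called \emph{bases}.

On the surface, the teeth $\Delta_2,\Delta_3',\Delta_4,\dots$ are glued one to
the next. They form a \emph{strip} $S$, and the other teeth form its mirror
image $S'$. To lay $S$ out in the plane, put
\[
v_i=\Big(\frac{\alpha^i}{1-\alpha},\
(-1)^{i+1}\frac{\alpha^{g-i+1}}{1+\alpha}\Big)\qquad(1\le i\le g+1).
\]
Then $v_i-v_{i+1}$ is $e_i^+$ for odd $i$ and $e_i^-$ for even $i$, so the tooth
of index $i$ in $S$ is the triangle $v_{i-1}v_iv_{i+1}$. We lay out $S'$ as the
reflection of $S$ in the $x$-axis.

Each strip is thus a plane polygon bounded by two \emph{chains} of bases and two
\emph{ends}. The upper chain is inscribed in a branch of a hyperbola in
$\{y>0\}$, and its edges are glued to $C$. The lower chain is inscribed in a
branch of a hyperbola in $\{y<0\}$, and its edges are glued to $C'$. The ends
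are glued to $E$ or $E'$. Every vertex of the strip lies on a chain.

\begin{lemma}\label{L:concave}
A segment contained in a strip, with both endpoints on the same chain, is
contained in that chain. Consequently a convex subset of a strip contains at
most two vertices of each chain.
\end{lemma}

\begin{proof}
The upper chain is the graph of a convex function. A segment with endpoints on
this graph lies on or above it, while over the same interval the strip lies on
or below it. The lower chain is treated in the same way. The second assertion
follows because no three vertices of a chain are collinear.
\end{proof}

\subsection{Periods}

We will need three arithmetic facts. The first is standard; the injectivity of
the derivative also appears in \cite[Remark~4.12]{B}.

\begin{lemma}\label{L:periods}\leavevmode
\begin{enumerate}
\item Holonomy is an isomorphism $H_1(X_g;\Q)\to K^2$. Hence
$\Gamma_g\subset\GL_2(K)$, and an affine map is determined by its derivative.
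\item If a class in $H_1(X_g,\{p,q\};\Z)$ has zero holonomy and boundary
$k(q-p)$, then $g-1$ divides $k$.
\item If $g$ is even, then $\Gamma_g\subset\GL_2(\Z[\alpha])$.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes $e_i^\pm$ generate $H_1(X_g,\{p,q\};\Z)$, so all holonomies lie in
$\Z[\alpha]^2$.

(1) For $0\le i<g$, the cycle $e_i^++e_i^-$ has holonomy $(2\alpha^i,0)$, and
the holonomy of the cycle $e_{i+1}^+-e_i^+$ has second coordinate
$(1-\alpha)\alpha^{g-i-1}$. So the map is onto, and both spaces have dimension
$2g$ over $\Q$. An affine map with derivative $I$ is then a conformal
automorphism acting trivially on homology, hence the identity.

(2) The class $\sum(m_ie_i^++n_ie_i^-)$ has $k=\sum(m_i-n_i)$, and the second
coordinate of its holonomy is $\sum(m_i-n_i)\alpha^{g-i}$. The minimal
polynomial of $\alpha$ takes the value $g-1$ at $1$, so $\alpha\mapsto1$ defines
a ring homomorphism $\Z[\alpha]\to\Z/(g-1)\Z$. It sends this coordinate to $k$.

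(3) The $\Z[\alpha]$-module spanned by the vectors $e_i^\pm$ is invariant under
$\Gamma_g$. It contains $e_g^+-e_g^-=(0,2)$ and
$e_1^+-\alpha e_0^+=(0,\alpha^{g-1}(1-\alpha^2))$. Since $g-1$ is odd,
$1-\alpha$ is invertible modulo $2$, and therefore so is
$\alpha^{g-1}(1-\alpha^2)$. Thus the module contains $(0,1)$, and also
$(1,0)=e_0^+-\alpha^g(0,1)$. It is all of $\Z[\alpha]^2$.
\end{proof}

\section{Small polygons in $(X_g,\omega_g)$}\label{S:small}

The \emph{width} and \emph{height} of a compact convex set in the plane are the
lengths of its projections to the horizontal and vertical axes. Call the set
\emph{small} if its width is less than $1/2$ and its height is less than $2/5$.
A saddle connection is small if it develops onto a small segment. These bounds
do not depend on $g$.

\subsection{Itineraries of small saddle connections}

There are no vertical saddle connections on $X_g$, since the powers of $\psi_g$
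would make them arbitrarily short. In this section we orient every saddle
connection from right to left.

\begin{lemma}\label{L:avoid}
A small saddle connection does not meet the interior of $E$ or $E'$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a small saddle connection; we may assume that it is not a side of
$\Pi$. The sides cut $\sigma$ into \emph{pieces}, each of which runs through the
interior of $\Pi$ or $\Pi'$ from one boundary point to another. After reflecting
those in $\Pi'$, we regard all of them as leftward segments in $\Pi$. Their
widths add up to less than $1/2$.

Divide $\partial\Pi$ into four closed arcs: the \emph{floor}
$P_gQ_{g-1}\cdots Q_1P_1$, the \emph{roof} $Q_gMV$, the \emph{left wall}
$Q_gP_g$ and the \emph{right wall} $P_1V$. On the floor $y\le\alpha$, and on the
roof $y\ge1-\alpha^g>\alpha+2/5$. So no piece joins the floor and the roof. From
\eqref{Eq:numbers} we also have
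\[
x(P_1)-x(Q_1)=x(Q_1)-x(P_2)=\alpha>\tfrac12,\qquad
x(M)<x(Q_1),\qquad x(P_g)<x(Q_1)-1.
\]

\emph{No piece starts on the right wall.} Such a piece would lie in
$\{x>x(Q_1)\}$, so it would end at an interior point of $Q_1P_1$ or of $MV$, and
there would be a next piece. In the first case the gluing decreases $x$ by
$\alpha$, so the next piece starts on $P_2Q_1$ and lies in
$\{x(P_2)<x<x(Q_1)\}$. It could only end on the roof, which is impossible. In
the second case the gluing decreases $x$ by $1$, so the next piece starts on
$Q_gM$ and lies in $\{x(P_g)<x<x(M)\}$. It could only end on the floor, which is
again impossible.

\emph{No piece starts on the roof.} Such a piece cannot end on the floor. It
cannot end on the roof, which is the graph of a convex function with $\Pi$ below
it. It cannot end at an interior point of the left wall, because the next piece
would start on the right wall. So it ends at an interior point of the right
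wall, at a height $y>1-\alpha^g-2/5$. The next piece then starts on the left wall
at height $1-y$ and lies in $\{x<x(P_g)\}$, so it must end on the roof. Its
height is at least $y-\alpha^g>3/5-2\alpha^g>2/5$, a contradiction.

It follows that no piece ends at an interior point of $Q_gM$ or $MV$, as the
next one would start on the roof. No piece ends at $M$ or on the right wall,
since it would have to start on the roof or on the right wall. Finally, suppose
that a piece has an endpoint in the interior of $Q_1P_1$. It lies in
$\{x>x(P_2)\}$, and by what we have shown its other endpoint is on the path
$P_2Q_1P_1$. But a segment joining two points of this path lies on or below the
path, and so misses the interior of $\Pi$.

Both endpoints of every piece are therefore on the path $Q_gP_g\cdots P_2Q_1$.
This path lies on or below the line $Q_1Q_g$, and the interior of $E$ lies above
that line.
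\end{proof}

\begin{lemma}\label{L:onebase}
A small saddle connection crosses the bases at most once in total.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:avoid}, the successive crossings of a small saddle connection
$\sigma$ lead alternately into and out of $C\cup C'$. It suffices to show that
none leads out, and by symmetry we need only consider $C$.

Suppose that $\sigma$ leaves $C$ across a base. The part of $\sigma$ in $C$ just
before the crossing has both endpoints on the path $Q_gQ_{g-1}\cdots Q_1$, which
is the graph of a decreasing function. So $\sigma$ rises as it moves to the left.
After the crossing it travels in a strip, starting from the upper chain. It
stays in $\{y>0\}$, so it cannot reach the lower chain. By
Lemma~\ref{L:concave} it cannot return to the upper chain. It therefore meets no
vertex of the strip, and leaves through the interior of an end. This takes it
into the interior of $E$ or $E'$, contrary to Lemma~\ref{L:avoid}.
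\end{proof}

\subsection{Vertices on a hyperbola}

\begin{definition}
An \emph{empty polygon} is a compact convex polygon $W\subset\R^2$, with all
angles less than $\pi$, together with a continuous map $W\to X_g$ that is a
translation in the charts of $\omega_g$, and under which the preimage of
$\{p,q\}$ is exactly the set of vertices of $W$. The map need not be injective.
\end{definition}

The sides and diagonals of an empty polygon map to saddle connections. If $W$ is
an empty polygon and $A\in\Gamma_g$, then $AW$ is an empty polygon as well.

\begin{proposition}\label{P:hyperbola}
A small empty polygon with $n\ge5$ vertices has at least $n-2$ of them on a
hyperbola with horizontal and vertical asymptotes.
\end{proposition}

\begin{proof}
Let $W$ be the polygon. The surface is divided into the six regions
$C,C',S,S',E,E'$ by saddle connections with disjoint interiors. Their preimages
in the interior of $W$ form finitely many disjoint chords. Each part into which
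the chords cut $W$ is carried by a translation into one of the six plane
polygons, and the vertices of $W$ in that part go to vertices.

Every chord has a vertex of $W$ strictly on each side, so it is crossed by a
small saddle connection. By Lemma~\ref{L:avoid} it cannot come from a side of
$E$ or $E'$, so it comes from a base. If there were two chords, we could choose
for each a vertex strictly on the side away from the other chord. The segment
joining these two vertices would cross both chords, contrary to
Lemma~\ref{L:onebase}. So there is at most one chord.

Suppose that there is none. Then $W$ lies in a single region. This is not $E$ or
$E'$, by Lemma~\ref{L:avoid} applied to a diagonal. It is not a strip, since
Lemma~\ref{L:concave} would give $n\le4$. So it is $C$ or $C'$, and all the
vertices of $W$ lie on a translate of one of the hyperbolas
$xy=\pm\kappa\alpha^g$.

Suppose that there is one chord. One of the two closed parts of $W$ lies in $C$
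or $C'$, and the vertices of $W$ in this part lie on a hyperbola as before. The
other part lies in a strip, with the chord on one of the chains. Each remaining
vertex of $W$ is joined to the midpoint of the chord by a segment in the strip
transverse to that chain. By Lemma~\ref{L:concave}, these vertices all belong to
the opposite chain, and there are at most two of them.
\end{proof}

\section{The affine group of $(X_g,\omega_g)$}\label{S:group}

Using Lemma~\ref{L:periods}(1), we identify $\Aff(X_g,\omega_g)$ with
$\Gamma_g$. Let $\Gamma_g^+$ be the orientation-preserving subgroup, and let
\[
D_g=\gen{\psi_g,\rho_g}=\{\diag(\lambda^k,\pm\alpha^k)\mid k\in\Z\}
\cong\Z\times\Z/2\Z.
\]
This section is devoted to our main result.

\begin{theorem}\label{T:main}
Let $4\le g<\infty$.
\begin{enumerate}
\item Every
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_g$ that is
not in $D_g$ satisfies
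\[
abcd>0\qquad\text{and}\qquad\max(|ad|,|bc|)>2^{g-12}.
\]
\item There is a subgroup $H_g$, possibly trivial, such that $\Gamma_g=D_g*H_g$.
\item If $g\ge5$, then $\Gamma_g^+$ is a free group, all of whose nontrivial
elements are pseudo-Anosov.
\end{enumerate}
\end{theorem}

\subsection{Elements of finite order and the axis of $\psi_g$}

\begin{lemma}\label{L:torsion}
If $\Gamma_g^+$ has a nontrivial element of finite order, then $g=4$ and the
order is $3$. In particular $-I\notin\Gamma_g$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:periods}(1), an affine map with derivative $-I$ would be a
conformal involution acting on homology by $-1$, that is, a hyperelliptic
involution. But $X_g$ is not hyperelliptic for $g\ge4$
\cite[Corollary~2.6]{B}. So every finite order is odd.

Let $\phi$ have odd prime order $n$ and derivative $A$. Then $\phi$ fixes both
$p$ and $q$, and $I+A+\dots+A^{n-1}=0$. The class
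$\sum_{j=0}^{n-1}\phi_*^je_0^+$ has zero holonomy and boundary $n(q-p)$, so
$n=g-1$ by Lemma~\ref{L:periods}(2). Moreover $A$ makes $K^2$ into a vector
space over the $n$th cyclotomic field, so $n-1$ divides $2g=2(n-1)+4$. Hence
$(g,n)$ is $(4,3)$ or $(6,5)$.

In the second case the trace of $A$ is a root of $t^2+t-1$, and it lies in
$\Z[\alpha]$ by Lemma~\ref{L:periods}(3). Modulo $2$, the minimal polynomial of
$\alpha$ is $(x^3+x+1)(x^3+x^2+1)$, so $\Z[\alpha]$ maps onto the field with
eight elements. The polynomial $t^2+t-1$ has no root in that field, a
contradiction. Finally, order $9$ cannot occur when $g=4$, because the ninth
cyclotomic field has degree $6$, which does not divide $8$.
\end{proof}

\begin{lemma}\label{L:diagonal}
The diagonal matrices in $\Gamma_g$ are exactly the elements of $D_g$.
\end{lemma}

\begin{proof}
After multiplying by $\rho_g$, we need only consider matrices
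$\diag(\mu,1/\mu)$. Since $-I\notin\Gamma_g$, such an element is determined by
$|\mu|$. The values of $|\mu|$ form a discrete subgroup of $\R_{>0}$ containing
$\lambda$, so this subgroup is generated by $\theta=\lambda^{1/n}$ for some
$n\ge1$. The algebraic integer $\theta$ lies in $K$, by
Lemma~\ref{L:periods}(1). Every embedding of $K$ other than the identity sends
$\lambda$, and hence $\theta$, into the open unit disk. Thus $\theta$ is a Pisot
number.

By a theorem of Siegel \cite{S}, the only Pisot numbers less than $\sqrt2$ are
$1.3247\ldots$ and $1.3802\ldots$. Since $1.92<\lambda<2$, we have
$1.385<\theta<\sqrt2$ if $n=2$, and $\theta<1.26$ if $n\ge3$. So $n=1$.
\end{proof}

\begin{lemma}\label{L:sign}
If $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_g$ is
not in $D_g$, then $abcd>0$.
\end{lemma}

\begin{proof}
Multiplication by $\rho_g$ does not change $abcd$, so we may assume that
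$ad-bc=1$. Consider
\[
\psi_g^nA\psi_g^{-n}=\begin{pmatrix}a&\lambda^{2n}b\\ \alpha^{2n}c&d\end{pmatrix},
\qquad
\psi_g^nA\psi_g^{n}=\begin{pmatrix}\lambda^{2n}a&b\\ c&\alpha^{2n}d\end{pmatrix}.
\]
If exactly one of $b,c$ vanished, the matrices on the left would be distinct and
would converge as $n\to+\infty$ or as $n\to-\infty$, contradicting discreteness.
Those on the right show likewise that $a=0$ if and only if $d=0$. Now $b=c=0$ is
excluded by Lemma~\ref{L:diagonal}, and $a=d=0$ would give $A^2=-I$. Hence
$abcd\ne0$.

If $abcd<0$, then $|ad+bc|<|ad-bc|=1$. The element $\rho_gA\rho_gA^{-1}$ of
$\Gamma_g^+$ has trace $2(ad+bc)$, so it is elliptic, and has finite order by
discreteness. By Lemma~\ref{L:torsion}, $g=4$ and $ad+bc=-1/2$. This contradicts
Lemma~\ref{L:periods}(3).
\end{proof}

\subsection{A heptagon and its images}

For $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, put
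$N(A)=\max(|ad|,|bc|)$. This number is unchanged when $A$ is multiplied on
either side by an element of $D_g$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
(1) Let $A\in\Gamma_g\setminus D_g$ and $N=N(A)$. By Lemma~\ref{L:sign}, the
numbers $ad$ and $bc$ are nonzero and have the same sign. They differ by $1$, so
$N>1$, which settles the case $g\le12$. Suppose then that $g\ge13$ and
$N\le2^{g-12}$.

Let $W\subset C$ be the empty heptagon $Q_1Q_2\cdots Q_7$, with width $u$ and
height $v$. Then $u<\kappa\alpha$ and $v<\alpha^{g-7}$. The difference of any two
vertices of $W$ has the form $\pm(s,-t)$, with $0\le s\le u$ and $0\le t\le v$.
We will adjust $A$ within $D_gAD_g$ so that $AW$ is small.

First, multiplying on the right by $\rho_g$ if necessary, we arrange that
$ab>0$, and hence also $cd>0$. The width $w$ and the height $h$ of $AW$ then
satisfy
\[
w\le\max(|a|u,|b|v),\qquad h\le\max(|c|u,|d|v).
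\]
Next, multiplication on the right by $\psi_g$ preserves these signs and
multiplies the ratio of $|ac|u^2$ to $|bd|v^2$ by $\lambda^4$. We may therefore
assume that this ratio lies in $[\lambda^{-2},\lambda^2]$. Both numbers are then
at most $\lambda$ times their geometric mean, which is
$\sqrt{abcd}\,uv\le Nuv$. Consequently
\[
wh\le\max\big(|ac|u^2,\ |ad|uv,\ |bc|uv,\ |bd|v^2\big)
\le\lambda Nuv<\kappa\alpha^{g-7}N.
\]
Last, multiplication on the left by $\psi_g$ multiplies $w$ by $\lambda$ and
preserves $wh$, so we may assume that $\alpha/2\le w<1/2$. For $g\ge13$,
\[
(2\alpha)^{g-8}=(1+\alpha^{g+1})^{g-8}\le\exp\big((g-8)\,0.52^{g+1}\big)<1.001,
\]
and we obtain
\[
h<2\kappa\alpha^{g-8}N\le\frac{\kappa}{8}\,(2\alpha)^{g-8}
<\frac{3.17\cdot1.001}{8}<\frac25.
\]

So $AW$ is a small empty heptagon. By Proposition~\ref{P:hyperbola}, five of its
vertices lie on a hyperbola with horizontal and vertical asymptotes. They also
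lie on the image under $A$ of the hyperbola $xy=\kappa\alpha^g$. Two distinct
nondegenerate conics have at most four common points, so these hyperbolas
coincide. Comparing their asymptotes, we find that $A$ permutes the coordinate
axes. This contradicts $abcd\ne0$.

(2) As $-I\notin\Gamma_g$, the group $\Gamma_g$ acts faithfully on $\HH$, and it
is the fundamental group of the orbifold $O=\HH/\Gamma_g$. Let $\ell$ be the
imaginary axis. The map $\psi_g$ translates along $\ell$, and $\rho_g$ is the
reflection in $\ell$. If $A\notin D_g$, the endpoints $a/c$ and $b/d$ of $A\ell$
have the same sign by (1), so $A\ell$ is disjoint from $\ell$.

Since $\Gamma_g$ is discrete and $\ell/D_g$ is compact, a sufficiently thin
closed $D_g$-invariant collar $U$ of $\ell$ is disjoint from its images under all
elements outside $D_g$. Thus $U/D_g$ embeds in $O$. It is an annulus, one of
whose boundary circles is a mirror of $O$, and its orbifold fundamental group is
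$D_g$.

The space underlying $O$ is a connected noncompact surface, and the singular
locus consists of its boundary and of isolated interior points. So we can draw a
properly embedded ray that starts on the other boundary circle of $U/D_g$,
otherwise avoids $U/D_g$, and misses the singular locus. A regular neighborhood
of the union of $U/D_g$ and this ray still has fundamental group $D_g$. It is
separated from the rest of $O$ by a single properly embedded line without
singular points. Van Kampen's theorem gives $\Gamma_g=D_g*H_g$, where $H_g$ is
the orbifold fundamental group of the rest.

(3) For $g\ge5$ the group $\Gamma_g^+$ is torsion-free, by
Lemma~\ref{L:torsion}. It is then the fundamental group of the noncompact
surface $\HH/\Gamma_g^+$, so it is free. It has no parabolic elements \cite{HL}.
Each of its nontrivial elements is therefore hyperbolic, that is, pseudo-Anosov.
\end{proof}

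Closed subgroups $G_n$ of $\GL_2(\R)$ \emph{converge geometrically} to $G$ if
every element of $G$ is a limit of elements $A_n\in G_n$, and every
subsequential limit of such a sequence lies in $G$.

\begin{corollary}\label{C:limit}
Every element of $\Gamma_g$ whose entries are at most $2^{g/2-6}$ in absolute
value belongs to $\gen{\psi_g,\rho_g}$. As $g\to\infty$, the groups $\Gamma_g$
converge geometrically to $\Gamma(X_\infty,\omega_\infty)$. Both statements hold
in our coordinates and in those of \cite{B}.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{T:main}(1), which is invariant
under diagonal conjugation. Hence a bounded sequence $A_g\in\Gamma_g$, indexed by
any infinite set of genera, eventually consists of matrices
$\diag(\lambda^k,\pm\alpha^k)$ with $k$ bounded. Since $\alpha\to1/2$, its limit
points have the form $\diag(2^k,\pm2^{-k})$. Conversely, each such matrix is the
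limit of $\diag(\lambda^k,\pm\alpha^k)\in\Gamma_g$. By \eqref{Eq:bowman}, these
matrices make up $\Gamma(X_\infty,\omega_\infty)$.
\end{proof}

\begin{remark}
For $A\in\Gamma_g\setminus D_g$, the distance $\delta$ from $\ell$ to $A\ell$, in
curvature $-1$, satisfies $\cosh\delta=|ad+bc|=2N(A)-1$. So $\psi_g$ is
primitive and determines a simple closed geodesic on $\HH/\Gamma_g^+$ for every
$g\ge4$. For $g>12$ this geodesic has an embedded collar of width
$\frac12(g-12)\log2$ on each side.
\end{remark}

\begin{remark}
The hypothesis $g\ge4$ is needed. The surface $X_3$ is hyperelliptic
\cite{B3,HLM}, so $-I$ is a central element of $\Gamma_3$ outside $D_3$, and parts
(1) and (2) of the theorem fail. In genus $4$, the only possible obstruction to
part (3) is an element of order $3$, which we have not excluded.
\end{remark}

\begin{remark}\label{R:open}
The exact analogue of \eqref{Eq:bowman} would be that $H_g$ is trivial. We have
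neither proved nor disproved this for any finite $g\ge4$. Our argument stops when
$N(A)$ is comparable to $2^g$, because the image of the heptagon can then no
longer be made small. By Theorem~\ref{T:main}(2) there is no intermediate
possibility: either $\Gamma_g=D_g$, or $\Gamma_g$ contains a nonabelian free
group. The first alternative, for even one $g$, would give a compact translation
surface whose affine group is virtually generated by a pseudo-Anosov map. To our
knowledge, the existence of such a surface is still open; see \cite{HMSZ} and
\cite[Conjecture~1.1]{LRRSV}.
\end{remark}

\end{document}
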